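# Cowen–Douglas operators with a cocompact symmetry group and stable vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subnormal operators that are homogeneous under a cocompact Fuchsian group and have adjoint in $\mathrm B_n(\mathbb D)$ are classified, up to unitary equivalence and up to similarity. The similarity invariants are the Harder–Narasimhan slopes of a vector bundle on a compact Riemann surface, together with a nilpotent matrix of automorphic forms. Either such an operator is similar to a homogeneous one, or its similarity class determines the Fuchsian group up to commensurability. The method also expresses the Narasimhan–Seshadri metric of a stable bundle as a limit of Bergman kernels, with an error estimate.

## 1. Introduction

Let $G$ be the Möbius group of the unit disc $\mathbb D$ and let $\Gamma$ be a subgroup. An operator $M$ with spectrum in $\overline{\mathbb D}$ is *$\Gamma$-homogeneous* if $\gamma(M)$ is unitarily equivalent to $M$ for all $\gamma\in\Gamma$. For $\Gamma=G$ these are the homogeneous operators. We call $M$ *periodic* if $M^*$ is in a Cowen–Douglas class $\mathrm B_n(\mathbb D)$ and $M$ is $\Gamma$-homogeneous for some discrete cocompact $\Gamma$.

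The homogeneous operators in $\mathrm B_n(\mathbb D)$ were found by Misra [Mi] for $n=1$, by Wilkins [Wi] for $n=2$, and by Korányi and Misra [KM1] in general. Each is similar to a direct sum of homogeneous operators of rank one [KM1]; there is an analogue for the ball [KM2]. The problem of Cowen and Douglas [CD], to read the similarity class of an operator from the geometry of its bundle, is much less understood without homogeneity. There are curvature criteria for similarity to certain fixed shifts [KT, DKT], and a general criterion in terms of the $K$-theory of commutants [JGJ].

We solve this problem for periodic subnormal operators. Their bundles live, up to a twist, on compact Riemann surfaces. Theorem 4.1 lists the operators in terms of a bundle and a matrix valued measure on the surface, subject to two slope inequalities. To every periodic operator we attach a pair $(Z,A)$. The matrix $Z$ lists the Harder–Narasimhan slopes, and $A$ records how the semistable quotients are built from stable bundles. Two periodic subnormal operators, even with different groups, are similar exactly when their pairs are conjugate by a constant matrix (Theorem 4.2). The homogeneous operators have $A=0$. When $A\neq0$, the similarity class remembers the surface up to finite coverings (Theorem 4.3). For periodic operators that are not subnormal, we prove that the pair is a similarity invariant but do not claim that it is complete.

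The operator theory also gives a result in geometry. By the theorem of Narasimhan and Seshadri [NS], a stable bundle has a projectively flat Hermitian metric. This metric is usually reached through a nonlinear problem, as in Donaldson's proof [Do] or the approximation by balanced metrics [Wa]. Theorem 2.1 computes it from an arbitrary metric by a linear extremal problem. On the way we get a short proof of the existence theorem. To our knowledge both the formula and this proof are new.

### 1.1. Notation

From now on $\Gamma$ is discrete, cocompact and torsion free. The last condition can always be met in a subgroup of finite index. We write $q:\mathbb D\to X=\Gamma\backslash\mathbb D$ for the covering and $p$ for the genus of $X$. Put
$$\delta(z)=1-|z|^2,\qquad \rho(z,w)=\frac{\delta(z)\delta(w)}{|1-z\bar w|^2},\qquad d\lambda=\frac{dx\,dy}{\pi\delta^2},\qquad \Delta=\delta^2\partial\bar\partial .$$
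The last three are $G$-invariant, and $\lambda(X)=p-1$. We shall use $\int_{\mathbb D}\delta^{1+s}d\lambda=1/s$ for $s>0$, and the estimate [HKZ, Theorem 1.7]
$$\int_{\mathbb D}\frac{\delta(w)^b}{|1-z\bar w|^{b+c}}\,d\lambda(w)\le C\delta(z)^{-c}\qquad(b>1,\ c>0).\tag{1.1}$$

For a Hermitian holomorphic bundle $E$ on $\mathbb D$, let $\mathbb A(E)$ be the Hilbert space of holomorphic sections with $\int|f|^2d\lambda<\infty$. A holomorphic section is *small* if $|f|=O(\delta^a)$ for some $a>\frac12$. Small sections lie in $\mathbb A(E)$. A form $v\,d\bar z$ is *bounded* if $\delta|v|$ is bounded. A *bounded isomorphism* is a holomorphic bundle isomorphism over the identity of $\mathbb D$ which is bounded and has a bounded inverse (compare [BR]).

For real $\eta$, let $L_\eta$ be the trivial line bundle with $|1|=\delta^\eta$. Each $g\in G$ acts isometrically on its sections by $f\mapsto(g')^\eta f\circ g$; the choice of branch only affects a unimodular constant. We identify sections of $E\otimes L_\eta$ with sections of $E$.

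### 1.2. The bundle of an operator

Let $M$ act on $\mathcal H$, with $M^*\in\mathrm B_n(\mathbb D)$. This means that each $M-z$, $z\in\mathbb D$, is injective with closed range of codimension $n$, and that these ranges have zero intersection. The spaces $\mathcal H/(M-z)\mathcal H$, with the quotient norms, form a Hermitian holomorphic bundle $E_M$ [CD; KM1, §1.3]. Then $\mathcal H$ is a space of holomorphic sections of $E_M$, the evaluations $\mathrm{ev}_z$ are coisometries, and $M$ is multiplication by $z$. An intertwining operator induces a holomorphic bundle map of no greater norm. In particular, *similar operators have boundedly isomorphic bundles*.

The commutant of $\{M,M^*\}$ acts faithfully on $\ker M^*$. So $M$ is a finite direct sum of irreducible operators, unique up to unitary equivalence. If $M$ is $\Gamma$-homogeneous, $\Gamma$ permutes the classes of the summands. Hence all summands are homogeneous under a subgroup of finite index.

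A unitary $U$ with $UM=\gamma^{-1}(M)U$ induces an isometric automorphism of $E_M$ covering $\gamma$. If $M$ is irreducible, $U$ is unique up to a scalar. This leads to the next definition.

### 1.3. $\Gamma$-bundles

A *$\Gamma$-bundle* is a holomorphic bundle $E$ on $\mathbb D$ with automorphisms $\hat\gamma$ covering the elements of $\Gamma$. They are given up to unimodular constants and satisfy the group law up to such constants.

Every $\Gamma$-bundle has the form $L_\theta\otimes q^*F$, with $F$ a bundle on $X$. Indeed, the defining relator $\prod[a_i,b_i]$ of $\Gamma$ acts on $E$ by a unimodular constant. On $L_\theta$ this constant is a continuous character of $\theta$. The character is nontrivial, since whenever it equals $1$, the bundle $L_\theta$ descends to a line bundle of degree $(2p-2)\theta$. So it is surjective, and $\Gamma$ acts on some $E\otimes L_{-\theta}$.

Thus $E$ has smooth invariant metrics. Any two are comparable, and we always use one of them. Invariant continuous sections and forms are bounded, since $X$ is compact. For the same reason, holomorphic sections satisfy
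$$\sup_{B(z,1)}|f|^2\le C\int_{B(z,2)}|f|^2d\lambda\tag{1.2}$$
on hyperbolic discs, with $C$ independent of $z$.

If $h$ is the matrix of the metric in a holomorphic frame and $n$ is the rank, the *slope* of $E$ is
$$\mu(E)=-\frac1{2n\lambda(X)}\int_X\Delta\log\det h\,d\lambda=\theta+\frac{\deg F}{n(2p-2)} .\tag{1.3}$$
So $\mu(L_\eta)=\eta$.

Subsheaves and quotients of $E$ are always understood to be coherent and $\Gamma$-invariant. They correspond to those of $F$, and a nonzero subsheaf is again a $\Gamma$-bundle. The bundle $E$ is *stable* if every nonzero subsheaf $E'\ne E$ has $\mu(E')<\mu(E)$, and *semistable* if the weak inequality holds. It is *polystable* if it is a direct sum of stable bundles of one slope.

The Harder–Narasimhan filtration [HN] of $E$ has semistable quotients of strictly decreasing slopes. The first, $\mu_{\max}(E)$, is the largest slope of a subsheaf. The last, $\mu_{\min}(E)$, is the least slope of a quotient bundle. A semistable bundle has a Jordan–Hölder filtration, with stable quotients of the same slope.

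An invariant family of holomorphic sections generates a subsheaf $E'$. For holomorphic sections of $E'$ we have
$$\sup|f|_{E'}\le C\sup|f|_E .\tag{1.4}$$
In fact, $E'\to E$ is injective on the fibres outside finitely many orbits, and near these orbits the maximum principle applies.

### 1.4. Invariant kernels

An *invariant kernel* on $E$ is the reproducing kernel $K$ of a Hilbert space $\mathcal H_K$ of holomorphic sections on which the $\hat\gamma$ act unitarily. The function $\operatorname{tr}(K(z,z)h(z))$ then descends to $X$. Let $m(K)$ be its maximum. We have $|f(z)|^2\le m(K)\|f\|^2$ for $f\in\mathcal H_K$.

We call $K$ *contractive* if multiplication by $z$ is a contraction on $\mathcal H_K$. This is equivalent to positivity of the kernel $(1-z\bar w)K(z,w)$. Because
$$1-gz\,\overline{gw}=g'(z)^{1/2}(1-z\bar w)\overline{g'(w)^{1/2}},$$
this product is then an invariant kernel on $E\otimes L_{-1/2}$, with the same value of $m$.

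## 2. Stable bundles and reproducing kernels

We call a $\Gamma$-bundle *flat* if it has a holomorphic frame that is orthonormal for an invariant metric. In such a *flat frame* the $\hat\gamma$ are given by holomorphic unitary matrices, hence by constant ones.

### 2.1. Existence of the flat metric

The first lemma is the integrated form of the computation behind Misra's curvature inequality [Mi].

**Lemma 2.1.** *Let $Q\neq0$ be an invariant kernel on $E$, and let $E'$ be the subsheaf generated by $\mathcal H_Q$. Then $\mu(E')\ge0$. If $\mu(E')=0$, an orthonormal basis of $\mathcal H_Q$ is a flat frame of $E'$.*

*Proof.* Evaluation maps $\mathcal H_Q$ onto each fibre of $E'$, and it is continuous by (1.4). So we may assume $E'=E$. Then $Q(z,z)^{-1}$ is an invariant metric.

In a holomorphic frame, let $\xi(z)\in\bigwedge^n\mathcal H_Q$ be the exterior product of the columns of $Q(\cdot,z)$. It is antiholomorphic, and $\|\xi(z)\|^2=\det Q(z,z)$. Therefore
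$$\partial\bar\partial\log\det Q(z,z)=\frac{\|\xi\|^2\|\bar\partial\xi\|^2-|\langle\bar\partial\xi,\xi\rangle|^2}{\|\xi\|^4}\ge0,$$
and (1.3) gives $\mu(E)\geq 0$. If equality holds, the line $\mathbb C\xi(z)$ is constant. The span of the columns of $Q(\cdot,z)$ is then independent of $z$, so it is all of $\mathcal H_Q$. Hence every evaluation is unitary. ∎

**Lemma 2.2.** *Let $\varepsilon_k\to0$, and let $K_k\ne0$ be a contractive invariant kernel on $E\otimes L_{1/2+\varepsilon_k}$. Then a subsequence of $(1-z\bar w)K_k(z,w)/m(K_k)$ converges locally uniformly to a nonzero invariant kernel on $E$.*

*Proof.* These are invariant kernels on $E\otimes L_{\varepsilon_k}$ with $m=1$. By the Schwarz inequality they are locally bounded, so Montel's theorem applies. Positivity and the transformation rule pass to the limit. The maxima defining $m$ are attained in a fixed compact subset of $\mathbb D$, so the limit has $m=1$. ∎

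This normalized limit at a critical exponent is modelled on Patterson's construction [Pa]. The next lemma also follows from Atiyah's $L^2$ index theorem [At]. We prove it with a tower of coverings, as in [DW].

**Lemma 2.3.** *If $\mu(E)>\frac12$, then $\mathbb A(E)\ne0$.*

*Proof.* Write $E=L_\theta\otimes q^*F$. Decreasing $\theta$ makes $\mathbb A(E)$ smaller, so we may take $\theta$ rational. After passing to a finite covering, $(2p-2)\theta$ is an integer. A line bundle of this degree has a metric of constant curvature, and its lift is isometric to $L_\theta$. So we may assume $E=q^*F$.

Since $\Gamma$ is residually finite, it has a decreasing sequence of normal subgroups $\Gamma_k$ of finite index with trivial intersection. By Riemann–Roch, the space of holomorphic sections of the lift of $F$ to $X_k=\Gamma_k\backslash\mathbb D$ has dimension at least $n(2\mu-1)\lambda(X_k)$, where $\mu=\mu(E)$. For an orthonormal basis $(e_i)$ of this space, $\sum|e_i|^2$ descends to $X$ and has mean at least $n(2\mu-1)$.

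Hence there are a section $f_k$ of norm $1$ on $X_k$ and a point $z_k$ in a fixed compact subset of $\mathbb D$ with $|f_k(z_k)|^2\ge2\mu-1$. Each compact subset of $\mathbb D$ embeds in $X_k$ for large $k$. By Montel's theorem and Fatou's lemma, a subsequence of $(f_k)$ converges to a nonzero element of $\mathbb A(E)$. ∎

**Proposition 2.1** (Narasimhan–Seshadri)**.** *A stable $\Gamma$-bundle $E$ of slope $0$ is flat.*

*Proof.* For $\varepsilon>0$, the kernel of $\mathbb A(E\otimes L_{1/2+\varepsilon})$ is invariant and contractive. It is nonzero by Lemma 2.3. Lemma 2.2 gives a nonzero invariant kernel on $E$. By Lemma 2.1 it generates a subsheaf of nonnegative slope, which must be $E$ by stability. Now apply the case of equality in Lemma 2.1. ∎

### 2.2. A formula for the metric

**Theorem 2.1.** *Let $F$ be a polystable bundle on $X$, let $\mu=\mu(q^*F)$, and let $h$ be any smooth Hermitian metric on $F$. For $0<\varepsilon\le1$, let $K_\varepsilon$ be the reproducing kernel for the holomorphic sections of $q^*F$ with the norm*
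$$\|f\|_\varepsilon^2=\varepsilon\int_{\mathbb D}|f|_h^2\,\delta^{1+\varepsilon-2\mu}\,d\lambda .$$
*Then $F$ has a metric $h_0$ of constant central curvature such that, uniformly on $X$ as $\varepsilon\to0$,*
$$\big(\delta(z)^{1+\varepsilon-2\mu}K_\varepsilon(z,z)\big)^{-1}=h_0(z)+O(\varepsilon).$$
*The section of least norm with a given value at $0$ converges locally uniformly to the parallel section of the flat bundle $q^*F\otimes L_{-\mu}$ with that value.*

*Proof.* By Proposition 2.1, $q^*F\otimes L_{-\mu}$ has a flat frame. Let $H$ be the matrix of $\delta^{-2\mu}h$ in this frame. It is bounded above and below, and it is a section of the flat unitary bundle $\operatorname{End}F$. The Hodge theorem gives $H=H_0+\Delta v$, where $H_0$ is a constant matrix commuting with the action of $\Gamma$ and $v$ is a smooth section of $\operatorname{End}F$.

Let $dm_\varepsilon=\varepsilon\delta^{1+\varepsilon}d\lambda$, a probability measure. Put
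$$b_\varepsilon(z)=\int H\circ g\,dm_\varepsilon,\qquad g\in G,\ g(0)=z .$$
With $s=1+\varepsilon$ we have $\Delta\delta^s=s(s-1)\delta^s-s^2\delta^{s+1}$, so $\int|\Delta\delta^s|\,d\lambda\le2s$. The function $v\circ g$ and its hyperbolic gradient are bounded, so Green's formula has no boundary term. It gives
$$\|b_\varepsilon(z)-H_0\|=\varepsilon\Big\|\int(v\circ g)\,\Delta\delta^s\,d\lambda\Big\|\le4\varepsilon\|v\|_\infty .$$
In particular $H_0$ is positive definite. Changing the frame by $H_0^{-1/2}$ gives another flat frame, so we may assume
$$H_0=I,\qquad b_\varepsilon=I+O(\varepsilon),\qquad \int_X\operatorname{tr}H\,d\lambda=n\lambda(X).\tag{2.1}$$

Replacing $H$ by $I$ gives the same space of functions, with the kernel $K^0(z,w)=(1-z\bar w)^{-s}I$. Put $k_\varepsilon(z)=\delta^sK_\varepsilon(z,z)$ and
$$\psi(z,w)=\varepsilon\,\delta(z)^s\delta(w)^s\operatorname{tr}\big(K^0(z,w)K_\varepsilon(w,z)H(z)\big).$$
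This function is invariant under the diagonal action of $\Gamma$. If $\mathcal F$ is a relatively compact fundamental domain, $\psi$ is integrable on $\mathcal F\times\mathbb D$ by the Schwarz inequality. Its integrals over $\mathcal F\times\mathbb D$ and $\mathbb D\times\mathcal F$ are therefore equal. The two reproducing properties give $\int\psi\,d\lambda(w)=\operatorname{tr}(k_\varepsilon H)(z)$ and $\int\psi\,d\lambda(z)=n$. Hence
$$\int_X\operatorname{tr}(k_\varepsilon H)\,d\lambda=n\lambda(X).\tag{2.2}$$

Now let $D(z)=K_\varepsilon(\cdot,z)-K^0(\cdot,z)$, regarded as an operator from $\mathbb C^n$ to the space with norm $\|\cdot\|_\varepsilon$. Expanding the square gives
$$\delta^sD^*D=k_\varepsilon-2I+b_\varepsilon .\tag{2.3}$$
Multiply by $H$, take the trace and integrate over $X$. By (2.1) and (2.2) the result is $O(\varepsilon)$. Since $H$ is bounded below, the invariant function $\delta^s\operatorname{tr}D^*D$ has integral $O(\varepsilon)$ on $X$.

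As $D$ is antiholomorphic, $\operatorname{tr}D^*D$ is subharmonic. The mean value inequality at points of $\overline{\mathcal F}$ shows that $\delta^sD^*D=O(\varepsilon)$ uniformly. Then (2.3) gives $k_\varepsilon=I+O(\varepsilon)$. This is the first assertion, with $h_0=\delta^{2\mu}I$.

Finally, evaluations are locally bounded uniformly in $\varepsilon$, and $\|D(0)\|\to0$. So $K_\varepsilon(z,0)\to I$ locally uniformly. The extremal section with value $\xi$ at $0$ is $K_\varepsilon(\cdot,0)K_\varepsilon(0,0)^{-1}\xi$, and it tends to the constant $\xi$. ∎

## 3. Vector bundles up to bounded isomorphism

### 3.1. The model bundles

Let $A$ be an antiholomorphic function on $\mathbb D$ whose values are strictly upper triangular $d\times d$ matrices, with $\delta\|A\|$ bounded. Let $E^{(\eta,A)}$ be $\mathbb D\times\mathbb C^d$, with $\delta^\eta$ times the Euclidean norm, and with holomorphic sections the solutions of $\bar\partial s+As=0$.

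These sections are the functions $\Phi f$, where $f$ is holomorphic and $\Phi$ is the antiholomorphic solution of $\bar\partial\Phi=-A\Phi$, $\Phi(0)=I$. The matrix $\Phi(z)\Phi(w)^{-1}$ is a finite sum of iterated integrals of $A\,d\bar z$ along the geodesic from $w$ to $z$. It thus grows polynomially in the hyperbolic distance. Hence, for every $\kappa>0$,
$$\|\Phi(z)\Phi(w)^{-1}\|\le C_\kappa\,\rho(z,w)^{-\kappa}.\tag{3.1}$$

The bundle $\operatorname{Hom}(E^{(\eta,A)},E^{(\eta',A')})$ is again of this kind, with exponent $\eta'-\eta$ and matrix $R\mapsto A'R-RA$. This matrix is strictly triangular when the entries $R_{ij}$ are ordered according to $j-i$.

**Lemma 3.1.** *Let $E=E^{(\eta,A)}$.*

(a) *If $\eta<0$, then $E$ has no nonzero bounded holomorphic section.*

(b) *Let $\eta\ge\eta_0>0$, and let $v$ be a smooth section with $\delta|v|\le1$. Then $\bar\partial u+Au=v$ has a smooth solution with $|u|\le C$, where $C$ depends only on $A$ and $\eta_0$.*

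(c) *If $\eta>\frac12$, the small sections span every fibre and are dense in $\mathbb A(E)$. Multiplication by $z$ on $\mathbb A(E)$ has its adjoint in $\mathrm B_d(\mathbb D)$.*

*Proof.* (a) If $s$ is bounded, the holomorphic function $\Phi^{-1}s$ tends to $0$ at the boundary, by (3.1).

(b) The weighted Cauchy integral
$$u(z)=\int\Phi(z)\Phi(w)^{-1}\,\frac{\delta(w)^2v(w)}{z-w}\Big(\frac{\delta(w)}{1-z\bar w}\Big)^{2\eta}d\lambda(w)$$
is a solution. Use (3.1) with $\kappa=\eta_0/2$ and substitute $w=(z-\zeta)/(1-\bar z\zeta)$. In the norm of $E$ this gives
$$|u(z)|\le C\int\rho(z,w)^{\eta_0/2}\frac{\delta(w)}{|z-w|}\,d\lambda(w)=C\int\frac{\delta(\zeta)^{1+\eta_0/2}}{|\zeta|\,|1-\bar z\zeta|}\,d\lambda(\zeta).$$
The last integral is bounded in $z$, because the circular means of $|1-\bar z\zeta|^{-1}$ are $O(\log(2/\delta(\zeta)))$.

(c) The columns of $\Phi$ are small and span the fibres. Define
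$$\Pi v(z)=(2\eta-1)\int\Phi(z)\Phi(w)^{-1}v(w)\Big(\frac{\delta(w)}{1-z\bar w}\Big)^{2\eta}d\lambda(w).$$
In the norm of $E$ its kernel is $O(\rho^a)$ for some $a>\frac12$. By (1.1), Schur's test applies with the function $\delta^{1/2}$, so $\Pi$ is bounded on $L^2(E,\lambda)$.

If $s\in\mathbb A(E)$, then $\Phi^{-1}s$ is integrable for $\delta^{2\eta}d\lambda$, by (3.1) and the Schwarz inequality. The weighted Bergman formula therefore gives $\Pi s=s$. Since $\Pi$ maps sections of compact support to small sections, these are dense.

If $s\in\mathbb A(E)$ vanishes at $w$, then $s/(z-w)\in\mathbb A(E)$. So the range of multiplication by $z-w$ is the kernel of $\mathrm{ev}_w$, which proves the last statement. ∎

### 3.2. A normal form

For $g\in G$ put $g^*A=\overline{g'}\,A\circ g$. We call $A$ *$\Gamma$-automorphic* if, for each $\gamma\in\Gamma$, we have $\gamma^*A=u_\gamma Au_\gamma^{-1}$ with a constant unitary $u_\gamma$. An *automorphic pair* consists of block diagonal matrices
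$$Z=\bigoplus_j\eta_jI_{d_j},\qquad A=\bigoplus_jA_j,\qquad \eta_1>\eta_2>\cdots,$$
with the $A_j$ as in §3.1 and automorphic for some $\Gamma$. Put $E^{(Z,A)}=\bigoplus E^{(\eta_j,A_j)}$. Two pairs are *conjugate* if $Z'=SZS^{-1}$ and $A'=SAS^{-1}$ for a constant invertible matrix $S$.

**Theorem 3.1.** *Every $\Gamma$-bundle $E$ is boundedly isomorphic to some $E^{(Z,A)}$ with $A$ $\Gamma$-automorphic. The $\eta_j$ and $d_j$ are the slopes and ranks of its Harder–Narasimhan quotients. The pair can be chosen so that $A_j=0$ exactly when the $j$th quotient is polystable.*

*Proof.* Suppose first that $E$ is semistable. After a twist its slope is $0$. This case is the familiar description by extensions of unitary local systems (compare [Si, §3]).

By Proposition 2.1, the Jordan–Hölder quotients $U_1,U_2,\dots$ are flat. Choose an invariant smooth splitting of the filtration. In flat frames the holomorphic structure is $\bar\partial+A$, with $A$ strictly upper block triangular. Each $A_{ij}d\bar z$ is a form on $X$ with values in the flat unitary bundle $\operatorname{Hom}(U_j,U_i)$.

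Change the splitting by $I+\phi$, where $\phi$ is invariant and supported on the $k$th block superdiagonal. This adds $\bar\partial\phi$ to that superdiagonal of $A$ and leaves the earlier ones unchanged. By the Hodge theorem, doing this for $k=1,2,\dots$ makes all the forms harmonic. A harmonic $(0,1)$-form is antiholomorphic in flat frames, so $A$ is as required. If $A=0$, then $E=\bigoplus U_i$. If $E$ is polystable, we can start with a holomorphic splitting and get $A=0$.

In general, let $E_1$ be the first step of the Harder–Narasimhan filtration, and argue by induction on its length. The bundle $\operatorname{Hom}(E/E_1,E_1)$ is boundedly isomorphic to a sum of model bundles with exponents $\eta_1-\eta_j>0$. Let $\sigma:E/E_1\to E$ be an invariant smooth splitting. Then $\bar\partial\sigma$ is a bounded form with values in $\operatorname{Hom}(E/E_1,E_1)$. By Lemma 3.1(b) it equals $\bar\partial u$ with $u$ bounded. So $\sigma-u$ is a bounded holomorphic splitting, and $E$ is boundedly isomorphic to $E_1\oplus E/E_1$. ∎

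### 3.3. Uniqueness

We shall use the following case of Ratner's orbit closure theorem [Ra]. *If $\Gamma,\Gamma'$ are lattices in $G$, the closure of an orbit of the diagonal action of $G$ on $\Gamma\backslash G\times\Gamma'\backslash G$ is the support of a $G$-invariant probability measure.* The argument with a stationary measure below follows Garnett's proof that bounded leafwise harmonic functions are constant on almost every leaf [Ga].

**Theorem 3.2.** *Let $(Z,A)$ and $(Z',A')$ be automorphic pairs, for possibly different groups $\Gamma,\Gamma'$. Then $E^{(Z,A)}$ and $E^{(Z',A')}$ are boundedly isomorphic if and only if the pairs are conjugate.*

*Proof.* A conjugating matrix is a bounded isomorphism. Conversely, by Lemma 3.1(a), a bounded holomorphic map $E^{(\eta,B)}\to E^{(\eta',B')}$ vanishes if $\eta'<\eta$. So a bounded isomorphism and its inverse are block triangular, and they induce bounded isomorphisms of the blocks with equal exponents. We may therefore assume $Z=Z'=\eta I$. The isomorphism is then a matrix function $S$, with $S$ and $S^{-1}$ bounded, such that
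$$\bar\partial S=SA-A'S.$$

Let $\Omega$ be the closure of the set of all
$$(\Gamma g,\ \Gamma'g,\ g^*A,\ g^*A',\ S\circ g),\qquad g\in G,$$
with locally uniform convergence in the last three entries. The functions $g^*A$ and $g^*A'$ form normal families. The functions $S\circ g$ and their $\bar\partial$-derivatives are locally uniformly bounded, so the $S\circ g$ are equicontinuous. Thus $\Omega$ is a compact metrizable space, and $G$ acts on it continuously from the right.

At each point $(x,x',B,B',R)$ of $\Omega$, the matrices $B,B'$ are antiholomorphic and strictly upper triangular, $R$ and $R^{-1}$ are bounded, and
$$\bar\partial R_{ij}=\sum_{k<j}R_{ik}B_{kj}-\sum_{k>i}B'_{ik}R_{kj}.\tag{3.2}$$

Let $Y$ be the image of $\Omega$ in $\Gamma\backslash G\times\Gamma'\backslash G$. It is the orbit closure of the base point $y_0=(\Gamma,\Gamma')$. By Ratner's theorem it is the support of an invariant probability measure $\tau_0$.

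Choose a probability measure $\beta$ on $G$ which has full support and is invariant under left multiplication by rotations. Put $P\phi(\omega)=\int\phi(\omega g)\,d\beta(g)$ for $\phi\in C(\Omega)$. The probability measures on $\Omega$ with image $\tau_0$ form a nonempty compact convex set, which $P^*$ preserves. So one of them, $\tau$, satisfies $P^*\tau=\tau$. Its support $\Omega_0$ maps onto $Y$. It is $G$-invariant, because $\beta$ has full support.

We claim that $R$ is constant at every point of $\Omega_0$, and prove this for $R_{ij}$ by induction on $j-i$. The entries of $R$ on the right of (3.2) have a smaller difference of indices, so they are constant. Hence $\bar\partial R_{ij}$ is antiholomorphic, and $R_{ij}$ is a bounded harmonic function.

Put $\phi(\omega)=R_{ij}(0)$, so that $\phi(\omega g)=R_{ij}(g(0))$. The mean value property gives $P\phi=\phi$ on $\Omega_0$. Therefore
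$$\iint|\phi(\omega g)-\phi(\omega)|^2\,d\beta\,d\tau=\int\big(P|\phi|^2-|\phi|^2\big)\,d\tau=0.$$
By continuity the integrand on the left vanishes on $\Omega_0\times G$. This proves the claim.

Finally, take a point of $\Omega_0$ above $y_0$. There (3.2) says $RB=B'R$. This point is a limit along a sequence $g_k=\gamma_kh_k$, with $\gamma_k\in\Gamma$ and $h_k\to1$. Since $g_k^*A=u_{\gamma_k}(h_k^*A)u_{\gamma_k}^{-1}$ and the unitary group is compact, $B$ is conjugate to $A$ by a constant unitary. The same holds for $B'$ and $A'$. So $A$ and $A'$ are conjugate. ∎

By §1.2 and Theorem 3.1, the bundle of any periodic operator $M$ is boundedly isomorphic to some $E^{(Z,A)}$. We call $(Z,A)$ the *pair of $M$*.

**Corollary 3.1.** *The pair of a periodic operator is well defined up to conjugacy, and it depends only on the similarity class of the operator.*

## 4. Classification of the periodic subnormal operators

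### 4.1. Contractions

In this subsection $M$ is an irreducible $\Gamma$-homogeneous contraction on $\mathcal H$, with $M^*\in\mathrm B_n(\mathbb D)$. Let $E=E_M$, let $K$ be the kernel of $\mathcal H$, and let $Q=(1-z\bar w)K$. Then $Q$ is an invariant kernel on $E\otimes L_{-1/2}$, and $Q(z,z)$ is invertible.

**Proposition 4.1.** *Either $M$ is the unilateral shift or $\mu_{\min}(E)>\frac12$.*

*Proof.* Let $r:E\to E''$ be a nonzero quotient bundle. Lemma 2.1, applied to $r(z)Q(z,w)r(w)^*$, gives $\mu(E'')\ge\frac12$. If equality holds, then $r(z)K(z,w)r(w)^*=(1-z\bar w)^{-1}I$ in a suitable frame.

In that case the vectors $K(\cdot,w)r(w)^*\xi$ span an invariant subspace of $M^*$ on which $M^*$ is a backward shift. The compression of $M$ to this subspace is isometric. Since $\|M\|\le1$, the subspace is also invariant under $M$. By irreducibility it is $\mathcal H$, and the shift has multiplicity one. ∎

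**Lemma 4.1.** (a) *$\mathcal H\subseteq\mathbb A(E\otimes L_\varepsilon)$ for every $\varepsilon>0$.*

(b) *Every small section $f$ of $E$ belongs to $\mathcal H$, and $\|M^kf\|\to0$.*

*Proof.* (a) Since $K=Q/(1-z\bar w)$, each $f\in\mathcal H$ has the form $f(z)=\phi(z)(z)$, with $\phi$ in the Hardy space of $\mathcal H_Q$-valued functions. Then $|f(z)|^2\le\delta(z)\|\phi(z)\|^2$, and so $\int|f|^2\delta^{2\varepsilon}d\lambda\le\|\phi\|^2/(2\varepsilon)$.

(b) Suppose $|f|\le\delta^a$ with $a>\frac12$. Put $\tilde f(w)=\mathrm{ev}_w^*f(w)\in\mathcal H$, the adjoint being taken for the metric of $E_M$. The smooth section $\mathrm{ev}^*$ of $\operatorname{Hom}(E,\mathcal H)$ is invariant, so its $\bar\partial$-derivative is a bounded form. Hence $\|\bar\partial\tilde f\|\le C\delta^{a-1}$.

Differentiating $\mathrm{ev}_w\tilde f(w)=f(w)$ shows that the section $\bar\partial\tilde f(w)$ vanishes at $w$. So we can write
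$$\bar\partial\tilde f(w)=(M-w)x(w),\qquad x(w)=(1-\bar wM)^{-1}e(w),$$
with $e:\mathbb D\to\mathcal H$ continuous. The lower bound of the operator $(M-w)(1-\bar wM)^{-1}$ is a positive, continuous and $\Gamma$-invariant function of $w$. Thus $\|e\|\le C\delta^{a-1}$.

Let $e_{t,k}$ be the Fourier coefficients of $e$ on the circle $|w|=t$. The mean of $x$ on that circle is $\sum_{k\ge0}t^kM^ke_{t,k}$. By the Schwarz and Bessel inequalities its norm is at most $C(1-t^2)^{a-3/2}$, which is integrable in $t$. Therefore the area integrals $\frac1\pi\int_{|w|<t}x$ converge in $\mathcal H$, as $t\to1$, to a vector $y$ with $\|y\|\le C_a$.

Fix $z$ and put $u(w)=\tilde f(w)(z)\in E_z$. Then $u(z)=f(z)$, $|u(w)|\le\delta(w)^a$, and $\bar\partial u(w)=(z-w)\,x(w)(z)$. The Cauchy–Pompeiu formula on $|w|<t$ gives $f(z)=y(z)$ in the limit.

We have shown that $f\in\mathcal H$ and $\|f\|\le C_a\sup\delta^{-a}|f|$. Applying this to $z^kf$, with an exponent strictly between $\frac12$ and $a$, gives $\|M^kf\|\to0$. ∎

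### 4.2. Admissible measures

An *invariant measure* $\nu$ on a $\Gamma$-bundle $E$ is a $\Gamma$-invariant Radon measure with values in the nonnegative Hermitian forms on $E$. We can write $\nu=W\sigma$, where $\sigma$ is the lift of a finite positive measure on $X$ and $W$ is a bounded invariant Borel field of nonnegative forms. By (1.2), holomorphic sections satisfy
$$\|f\|_\nu^2:=\int_{\mathbb D}W(f,f)\,d\sigma\le C\int_{\mathbb D}|f|^2d\lambda .\tag{4.1}$$

A local section $f$ is *null* if $W(f,f)=0$ almost everywhere for $\sigma$. A subsheaf is null if all its local sections are. We call $(E,\nu)$ *admissible* if

1. every nonzero quotient bundle of $E$ has slope greater than $\frac12$, and
2. every nonzero null subsheaf of $E$ has slope less than $\frac12$.

The second condition gives the converse of (4.1). The proof uses weak limits and a small change of weight, as in the scalar theory of sampling [Se, Lu].

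**Lemma 4.2.** *If $\mu_{\min}(E)>\frac12$, the following are equivalent.*

(i) *$(E,\nu)$ is admissible.*

(ii) *There is no nonzero null holomorphic section with $|f|=O(\delta^{1/2})$.*

(iii) *For some $\varepsilon>0$ and $C$, every $f\in\mathbb A(E\otimes L_\varepsilon)$ satisfies $\int|f|_E^2\,d\lambda\le C\|f\|_\nu^2$.*

(iv) *For some $C$, every small section satisfies $\sup|f|\le C\|f\|_\nu$.*

*Proof.* (i) ⇔ (ii). A null subsheaf of slope at least $\frac12$ contains a stable one of slope $\eta\ge\frac12$. By Proposition 2.1, the latter has nonzero sections with $|f|=O(\delta^\eta)$.

Conversely, the translates of a nonzero null section with $|f|=O(\delta^{1/2})$ generate a null subsheaf $E'$. By (1.4), $f$ is a bounded section of $E'\otimes L_{-1/2}$. Theorem 3.1 and Lemma 3.1(a) give $\mu_{\max}(E')\ge\frac12$, so (i) fails.

(ii) ⇒ (iii). For $\varepsilon,t>0$, give $\mathbb A(E\otimes L_\varepsilon)$ the equivalent norm
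$$\|f\|_{\varepsilon,t}^2=\|\delta^\varepsilon f\|_\nu^2+t\int\delta^{2\varepsilon}|f|^2d\lambda .$$
Its kernel $K_{\varepsilon,t}$ is invariant and contractive. We claim that $\sup_tm(K_{\varepsilon,t})<\infty$ for some $\varepsilon$.

Otherwise there are $\varepsilon_k\to0$ and $t_k$ such that the kernels $K_k=K_{\varepsilon_k,t_k}$ have $m_k=m(K_k)\to\infty$. Lemma 2.2 gives a nonzero limit kernel on $E\otimes L_{-1/2}$. So, for suitable $w$ and $\xi$, the sections $f_k=(1-z\bar w)K_k(\cdot,w)\xi/m_k$ converge along a subsequence to a section $f\neq0$ with $|f|=O(\delta^{1/2})$. But $\|f_k\|^2_{\varepsilon_k,t_k}=O(1/m_k)$, so $f$ is null. This contradicts (ii).

Fix $\varepsilon$ as in the claim. Letting $t\to0$ gives $\delta(w)^{2\varepsilon}|f(w)|^2\le C\|\delta^\varepsilon f\|_\nu^2$ on $\mathbb A(E\otimes L_\varepsilon)$. Applied to $(1-z\bar w)^{-1-\varepsilon}f(z)$, this becomes
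$$|f(w)|^2\le C\int\frac{\delta(w)^2\delta(z)^{2\varepsilon}}{|1-z\bar w|^{2+2\varepsilon}}\,W(f,f)(z)\,d\sigma(z).$$
Integrate with respect to $\lambda(w)$ and use (1.1) with $b=2$, $c=2\varepsilon$.

(iii) ⇒ (iv) follows from (1.2).

(iv) ⇒ (ii). Let $f$ be null and holomorphic, with $|f|\le\delta^{1/2}$. Then $\delta|\bar\partial(\delta^\varepsilon f)|\le\varepsilon\delta^{1/2+\varepsilon}$. Fix a normal form of $E$ and apply Lemma 3.1(b) to its twist by $L_{-1/2-\varepsilon}$. For small $\varepsilon$ we get $u_\varepsilon$ such that $f_\varepsilon=\delta^\varepsilon f-u_\varepsilon$ is holomorphic and
$$|u_\varepsilon|\le C\varepsilon\delta^{1/2+\varepsilon},$$
with $C$ independent of $\varepsilon$. The sections $f_\varepsilon$ are small and tend to $f$ pointwise. Since $f$ is null,
$$\|f_\varepsilon\|_\nu^2=\|u_\varepsilon\|_\nu^2\le C\varepsilon^2\int\delta^{1+2\varepsilon}d\sigma\le C'\varepsilon^2\int\delta^{1+2\varepsilon}d\lambda=O(\varepsilon).$$
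Here we used that $\delta$ varies by a bounded factor on each translate of a fundamental domain. Now (iv) gives $f=0$. ∎

### 4.3. Unitary equivalence

For admissible $(E,\nu)$, the norm $\|\cdot\|_\nu$ is equivalent to the norm of $\mathbb A(E)$. Let $M_{E,\nu}$ be multiplication by $z$ on $(\mathbb A(E),\|\cdot\|_\nu)$. Together with the decomposition in §1.2, the next theorem describes all periodic subnormal operators.

**Theorem 4.1.** *Each $M_{E,\nu}$ is subnormal and $\Gamma$-homogeneous, with adjoint in $\mathrm B_n(\mathbb D)$, $n=\operatorname{rank}E$. Conversely, every irreducible operator with these properties is unitarily equivalent to the unilateral shift or to some $M_{E,\nu}$. In the second case the admissible pair $(E,\nu)$ is unique up to isomorphism of $\Gamma$-bundles. The operator $M_{E,\nu}$ is reducible exactly when $E$ splits, with bounded holomorphic projections, into two nonzero $\nu$-orthogonal subbundles on $\mathbb D$, not necessarily $\Gamma$-invariant.*

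*Proof.* The operator $M_{E,\nu}$ extends to multiplication by $z$ on $L^2(\nu)$, which is normal. The $\hat\gamma$ act unitarily, so it is $\Gamma$-homogeneous. Its adjoint is in $\mathrm B_n(\mathbb D)$ by Theorem 3.1 and Lemma 3.1(c).

Now let $M$ on $\mathcal H$ be irreducible with these properties, and not the shift. It is a contraction, being subnormal with spectrum in $\overline{\mathbb D}$. So $E=E_M$ has $\mu_{\min}(E)>\frac12$, by Proposition 4.1. Let $N$ be the minimal normal extension of $M$, with spectral measure $\mathsf P$. For $f,f'\in\mathcal H$ put $\nu_{f,f'}=\langle\mathsf P(\cdot)f,f'\rangle$. This measure on $\overline{\mathbb D}$ is determined by
$$\int z^j\bar z^k\,d\nu_{f,f'}=\langle M^jf,M^kf'\rangle .\tag{4.2}$$

We first show that on $\mathbb D$ it depends only on the pointwise values of $f$ and $f'$. Fix $a\in\mathbb D$, and choose $e_1,\dots,e_n\in\mathcal H$ whose values form a basis of $E_a$. The map $(x,c)\mapsto(M-z)x+\sum c_ie_i$ from $\mathcal H\oplus\mathbb C^n$ to $\mathcal H$ is invertible for $z$ in a disc about $a$. On this disc
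$$f=(M-z)x(z)+\sum c_i(z)e_i ,$$
where $x$ is holomorphic and the $c_i$ are the coordinates of $f$ in the frame $(e_i)$.

Let $D$ be a smaller closed disc about $a$. Expand both sides in powers of $z-a$ and replace $(z-a)^k$ by $(N-a)^k\mathsf P(D)$. The terms coming from $x$ telescope to zero. We get $\mathsf P(D)f=\sum c_i(N)\mathsf P(D)e_i$. Hence $\nu_{f,f'}=\sum c_i\overline{c_j'}\,\nu_{e_i,e_j}$ on $D$.

These local formulas define a unique measure $\nu$, with values in the nonnegative forms on $E$, such that $\nu_{f,f'}=\nu(f,f')$ on $\mathbb D$. It is invariant by (4.2). Moreover
$$\|f\|^2=\|f\|_\nu^2+\nu_{f,f}(\partial\mathbb D)=\|f\|_\nu^2+\lim_k\|M^kf\|^2 .$$

By Lemma 4.1(b), small sections lie in $\mathcal H$ and have $\|f\|=\|f\|_\nu$. Since $|f(z)|\le\|f\|$, condition (iv) of Lemma 4.2 holds. So $(E,\nu)$ is admissible. Condition (iii) and Lemma 4.1(a) then give $\mathcal H\subseteq\mathbb A(E)$. The small sections are dense in $\mathbb A(E)$, so $\mathbb A(E)\subseteq\mathcal H$, with $\|f\|=\|f\|_\nu$. Thus $M=M_{E,\nu}$.

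An irreducible operator determines its $\Gamma$-bundle by §1.2, and it determines $\nu$ by (4.2). This proves uniqueness. A reducing projection induces a bounded holomorphic idempotent of $E$, whose range and kernel are $\nu$-orthogonal by (4.2). Conversely, such an idempotent acts on $\mathbb A(E)$ as a reducing projection. ∎

### 4.4. Similarity

**Theorem 4.2.** *Two periodic subnormal operators are similar if and only if their pairs are conjugate. An automorphic pair $(Z,A)$ is the pair of such an operator if and only if $\eta_j\ge\frac12$ for all $j$, and $A_j=0$ when $\eta_j=\frac12$.*

*Proof.* Given a pair with these properties, let $M^{(Z,A)}$ be multiplication by $z$ on $\bigoplus\mathcal H_j$, where
$$\mathcal H_j=\mathbb A(E^{(\eta_j,A_j)})\quad\text{if }\eta_j>\tfrac12,\qquad\mathcal H_j=H^2\otimes\mathbb C^{d_j}\quad\text{if }\eta_j=\tfrac12 .$$
This operator is subnormal, and its adjoint is in the Cowen–Douglas class by Lemma 3.1(c). The unitaries $s\mapsto(\gamma')^{\eta_j}u_\gamma^{-1}\,s\circ\gamma$ show that it is periodic. The metric of its bundle is invariant under the same automorphisms as the metric of $E^{(Z,A)}$, so the two are comparable. Hence its pair is $(Z,A)$. Conjugate pairs clearly give similar operators $M^{(Z,A)}$.

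Now let $M$ be periodic and subnormal. By §1.2 and Theorem 4.1, it is a finite direct sum of shifts and operators $M_{E,\nu}$. The shift has the pair $(\frac12,0)$. The bounded isomorphism of Theorem 3.1 maps $\mathbb A(E)$ onto the space of sections $\mathbb A(E^{(Z,A)})$ of its normal form, in which all exponents exceed $\frac12$. Collecting the summands, we see that the pair $(Z,A)$ of $M$ has the stated properties and that $M$ is similar to $M^{(Z,A)}$.

Thus operators with conjugate pairs are similar. The converse is Corollary 3.1. ∎

The group $\Lambda_M=\{g\in G: g(M)\text{ is similar to }M\}$ depends only on the similarity class of $M$.

**Theorem 4.3.** *Let $M$ be $\Gamma$-homogeneous, with $M^*\in\mathrm B_n(\mathbb D)$, and let $(Z,A)$ be its pair.*

(a) *If $A\ne0$, then $\Lambda_M$ is a discrete group containing $\Gamma$ with finite index.*

(b) *If $A=0$ and $M$ is subnormal, then $M$ is similar to a homogeneous operator.*

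*The case $A=0$ occurs exactly when, for each irreducible summand of $M$, all Harder–Narasimhan quotients of its bundle are polystable.*

*Proof.* The last statement follows from Theorems 3.1 and 3.2. Part (b) holds because $M$ is similar to $M^{(Z,0)}$, a direct sum of Hardy and weighted Bergman shifts.

For (a), note that $E_M=g^*E_{g(M)}$ and that $g^*E^{(Z,A)}$ is isometric to $E^{(Z,g^*A)}$. The pair $(Z,g^*A)$ is automorphic for a conjugate group. So if $g\in\Lambda_M$, Theorem 3.2 shows that $g^*A$ is conjugate to $A$. Then $g^*V=V$, where $V\neq0$ is the finite dimensional space spanned by the entries of $A$.

The stabilizer of $V$ is a closed subgroup of $G$ containing $\Lambda_M$, and hence $\Gamma$. Its Lie algebra is invariant under $\Gamma$, which acts irreducibly on the Lie algebra of $G$. So the stabilizer is discrete or equal to $G$.

In the second case, invariance under rotations would make $V$ a span of monomials $\bar z^k$. But $g^*\bar z^k=\overline{g(z)^kg'(z)}$ is not a polynomial in $\bar z$ when $g(0)\ne0$. So the stabilizer is discrete, and the cocompact group $\Gamma$ has finite index in it. ∎

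**Corollary 4.1.** *Let $M$ be subnormal and $\Gamma$-homogeneous, with $M^*\in\mathrm B_n(\mathbb D)$. Suppose that $g(M)$ is similar to $M$ for one $g$ which generates with $\Gamma$ a nondiscrete group. Then $M$ is similar to a homogeneous operator.*

Bagchi and Misra [BM] asked whether a Möbius bounded operator with $\Lambda_M=G$ must be similar to a homogeneous one. Ghara [Gh] showed that in general it need not be. For periodic subnormal operators, by the corollary, a single irrational rotation in $\Lambda_M$ is enough.

## 5. Examples

### 5.1. The case $n=1$

By Proposition 2.1, every $\Gamma$-bundle of rank one is an $L_\eta$. An invariant measure on it is given by a finite positive measure $\sigma$ on $X$. If $\sigma$ has infinite support, there is no nonzero null subsheaf. If its support has $k$ points, the largest null subsheaf has slope $\eta-k/(2p-2)$.

Apart from the shift, the operators of Theorem 4.1 therefore act on the standard weighted Bergman spaces with the norms
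$$\|f\|^2=\int_{\mathbb D}|f(z)|^2(1-|z|^2)^{2\eta}\,d\sigma(z),\qquad \eta>\tfrac12,\quad \#\operatorname{supp}_X\sigma>(2\eta-1)(p-1).$$
The number $\eta$, and $\sigma$ up to a positive factor, are complete unitary invariants. The number $\eta$ alone is a complete similarity invariant. For finite support, the condition agrees with Seip's density condition for sampling [Se].

### 5.2. Polystable bundles

Let $E$ be polystable of rank $n$ and slope $\eta>\frac12$. Every $M_{E,\nu}$ is similar to the direct sum of $n$ copies of the weighted Bergman shift with kernel $(1-z\bar w)^{-2\eta}$. The similarity is the passage to the flat frame computed in Theorem 2.1. So the whole moduli space of stable bundles of given rank and slope, over every surface, lies in one similarity class.

### 5.3. Abelian differentials

Let $\omega\ne0$ be a holomorphic $1$-form on $X$, and write $q^*\omega=d\phi$ with $\phi(0)=0$. Take
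$$Z=I_2,\qquad A=\begin{pmatrix}0&\overline{\phi'}\\0&0\end{pmatrix}.$$
Then $M_\omega=M^{(Z,A)}$ is multiplication by $z$ on the pairs of holomorphic functions with
$$\int_{\mathbb D}\big(|f_1-\bar\phi f_2|^2+|f_2|^2\big)\,dx\,dy<\infty .$$
Its adjoint is in $\mathrm B_2(\mathbb D)$. Let $\omega'$ be a second such form, on any compact quotient of $\mathbb D$. By Theorem 4.2, $M_\omega$ and $M_{\omega'}$ are similar exactly when the lifts of $\omega$ and $\omega'$ to $\mathbb D$ are proportional. Thus the similarity class of this one operator determines the lifted differential up to a constant, and the surface up to finite coverings.

## References

[At] M. F. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976).

[BM] B. Bagchi and G. Misra, *Homogeneous operators and projective representations of the Möbius group: a survey*, Proc. Indian Acad. Sci. Math. Sci. 111 (2001).

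[BR] B. Berndtsson and J.-P. Rosay, *Quasi-isometric vector bundles and bounded factorization of holomorphic matrices*, Ann. Inst. Fourier 53 (2003).

[CD] M. J. Cowen and R. G. Douglas, *Complex geometry and operator theory*, Acta Math. 141 (1978).

[DW] D. DeGeorge and N. Wallach, *Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$*, Ann. of Math. 107 (1978).

[Do] S. K. Donaldson, *A new proof of a theorem of Narasimhan and Seshadri*, J. Differential Geom. 18 (1983).

[DKT] R. G. Douglas, H.-K. Kwon and S. Treil, *Similarity of $n$-hypercontractions and backward Bergman shifts*, J. London Math. Soc. 88 (2013).

[Ga] L. Garnett, *Foliations, the ergodic theorem and Brownian motion*, J. Funct. Anal. 51 (1983).

[Gh] S. Ghara, *The orbit of a bounded operator under the Möbius group modulo similarity equivalence*, arXiv:1811.05428.

[HN] G. Harder and M. S. Narasimhan, *On the cohomology groups of moduli spaces of vector bundles on curves*, Math. Ann. 212 (1975).

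[HKZ] H. Hedenmalm, B. Korenblum and K. Zhu, *Theory of Bergman Spaces*, Springer, 2000.

[JGJ] C. Jiang, X. Guo and K. Ji, *$K$-group and similarity classification of operators*, J. Funct. Anal. 225 (2005).

[KM1] A. Korányi and G. Misra, *A classification of homogeneous operators in the Cowen–Douglas class*, Adv. Math. 226 (2011); arXiv:1004.3076.

[KM2] A. Korányi and G. Misra, *Homogeneous Hermitian holomorphic vector bundles and the Cowen–Douglas class over bounded symmetric domains*, Adv. Math. 351 (2019); arXiv:1806.01955.

[KT] H.-K. Kwon and S. Treil, *Similarity of operators and geometry of eigenvector bundles*, Publ. Mat. 53 (2009).

[Lu] D. H. Luecking, *Sampling measures for Bergman spaces on the unit disk*, Math. Ann. 316 (2000).

[Mi] G. Misra, *Curvature and the backward shift operators*, Proc. Amer. Math. Soc. 91 (1984).

[NS] M. S. Narasimhan and C. S. Seshadri, *Stable and unitary vector bundles on a compact Riemann surface*, Ann. of Math. 82 (1965).

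[Pa] S. J. Patterson, *The limit set of a Fuchsian group*, Acta Math. 136 (1976).

[Ra] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991).

[Se] K. Seip, *Beurling type density theorems in the unit disk*, Invent. Math. 113 (1993).

[Si] C. T. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).

[Wa] X. Wang, *Canonical metrics on stable vector bundles*, Comm. Anal. Geom. 13 (2005).

[Wi] D. R. Wilkins, *Homogeneous vector bundles and Cowen–Douglas operators*, Internat. J. Math. 4 (1993).
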